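\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\lb}{\lambda}
\newcommand{\Wo}{W^\circ}
\newcommand{\Fo}{{}_0F_1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

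\title{The diffusion of two consecutive minors for arbitrary $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\beta=1,2,4$, Adler, Nordenstam and van Moerbeke showed that the spectra
of two consecutive minors of Dyson's matrix process form a diffusion, and
expressed its transition probability through an integral over a compact group.
We solve their stochastic differential equation for every $\beta>0$ and every
initial condition, degenerate ones included. The solution is unique in law, and
its transition density is an explicit integral of Bessel functions over
Gelfand--Tsetlin patterns. We find the spectrum of the generator and show that
the two levels touch exactly when $\beta<2$. The kernel that replaces the group
integral is a joint eigenfunction of $2n-1$ commuting differential operators.
For $\beta=1,2,4$ we also prove that, whatever the initial law, a family of
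leading minors has Markovian spectra only if it consists of one minor or two
consecutive ones.
\end{abstract}

\maketitle

\section{Introduction}

Dyson \cite{Dy} found that the eigenvalues of a real, complex or quaternionic
Hermitian Ornstein--Uhlenbeck matrix diffuse like a logarithmic gas at inverse
temperature $\beta=1,2,4$. His diffusion is now understood without matrices:
for every $\beta>0$ it is well posed \cite{CL}, and its transition density is
known \cite{BF,Ro}. Adler, Nordenstam and van Moerbeke \cite{ANvM} proved that
the spectra of two consecutive minors also form a diffusion. They gave its
stochastic differential equation (SDE), and for $\beta=1,2,4$ they wrote its
transition probability in terms of a group integral, whose evaluation they
left open. They noted that the SDE can be written for any $\beta>0$, and checked
that the natural candidate for the invariant density is annihilated by the
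forward operator. Can this two-level equation be solved for all $\beta$, as
Dyson's can? The present paper shows that it can.

There are two difficulties. For general $\beta$ there is no group to integrate
over. And for $\beta<2$ the process reaches the boundary of the interlacing
cone, where the coefficients are singular, so that local theory does not
determine it. Both are overcome by one observation. Apart from the confining
drift, the generator in size $n$ is a sum of three \emph{commuting} operators:
a copy of the generator in size $n-1$, the generator of independent squared
Bessel processes, and a second derivative. The transition probability can
therefore be computed by induction on $n$.

Several related processes have been studied. For $\beta=2$, Chapon and
Defosseux \cite{CD} recovered the Markov property of two minors from invariant
theory and found Markovian enlargements of three or more; Ferrari and Frings
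\cite{FF} treated space-like paths. For general $\beta$, Gorin and Shkolnikov
\cite{GS} extended Warren's interlacing process \cite{Wa}, which is a different
coupling from the one considered here, and Ramanan and Shkolnikov \cite{RS}
proved that the one-level semigroups are intertwined. Holcomb and Paquette
\cite{HP} studied tridiagonal models of Dyson's process, mainly with frozen
spectral weights. Closest to our formula are the recursion of Guhr and Kohler
\cite{GK} for multivariate Bessel functions and Forrester's recursive
construction \cite{Fo} of the Gaussian $\beta$-ensemble with a source; see also
\cite{PX}. In our setting these correspond to a diagonal initial matrix, which
is a boundary point of the cone. To our knowledge, neither the two-level
transition probability from a general point nor well-posedness through the
boundary was known for general $\beta$.

The paper is arranged as follows. Section~\ref{s:res} contains the statements.
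Section~\ref{s:id} establishes the identities for the generator from which the
transition probability is derived in Section~\ref{s:tr}. The kernel replacing
the group integral is studied in Section~\ref{s:K}, and the SDE is solved in
Section~\ref{s:sde}. Section~\ref{s:more} deals with other families of minors.

\section{The two-level Dyson process}\label{s:res}

Let $\beta>0$ and $\theta:=\beta/2$. The state space is the closed cone
\[
W_n:=\{x=(\lb,\mu):\ \lb_1\le\mu_1\le\lb_2\le\dots\le\mu_{n-1}\le\lb_n\},
\]
with interior $\Wo_n$; in particular $W_1=\R$. For $x=(\lb,\mu)$ put
\begin{gather*}
P(z):=\prod_{i=1}^n(z-\lb_i),\qquad Q(z):=\prod_{j=1}^{n-1}(z-\mu_j),\qquad
|x|^2:=\sum_{i=1}^n\lb_i^2,\\
\Delta(\lb):=\prod_{i<k}(\lb_k-\lb_i),\qquad
\Delta(\lb,\mu):=\prod_{i,j}|\lb_i-\mu_j| .
\end{gather*}
Let $\cP_n$ be the real algebra generated by the coefficients of $P$ and $Q$.
It consists of the polynomials that are symmetric in $\lb$ and in $\mu$
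separately. Its homogeneous part of degree $k$ is denoted by $\cP_n^k$.

On $\Wo_n$ we have the partial fraction expansions
\begin{equation}\label{pf}
\frac{Q(z)}{P(z)}=\sum_{i=1}^n\frac{w_i}{z-\lb_i},\qquad
\frac{P(z)}{Q(z)}=z-\alpha-\sum_{j=1}^{n-1}\frac{\rho_j}{z-\mu_j},
\end{equation}
where
\begin{equation}\label{wr}
w_i=\frac{Q(\lb_i)}{P'(\lb_i)},\qquad
\rho_j=-\frac{P(\mu_j)}{Q'(\mu_j)},\qquad
\alpha=\sum_i\lb_i-\sum_j\mu_j .
\end{equation}
They give two global charts on $\Wo_n$. In the \emph{spectral chart} $(\lb,w)$,
the vector $\lb$ is strictly increasing, $w_i>0$ and $\sum w_i=1$; we write
$[\lb,w]$ for the corresponding point. In the \emph{bordered chart}
$(\mu,\rho,\alpha)$, the vector $\mu$ is strictly increasing, $\rho_j>0$ and
$\alpha\in\R$. The bordered matrix
\begin{equation}\label{bord}
\begin{pmatrix}\diag(\mu)&\sqrt\rho\\ \sqrt\rho^{\,\top}&\alpha\end{pmatrix}
\end{equation}
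has spectrum $\lb$. Its unit eigenvectors are the rows of the orthogonal matrix
\[
O_{ij}:=\frac{\sqrt{w_i\rho_j}}{\lb_i-\mu_j}\quad(j<n),\qquad
O_{in}:=\sqrt{w_i}.
\]

In this notation the SDE of \cite{ANvM} is
\begin{equation}\label{sde}
\begin{aligned}
d\lb_i&=\Bigl(-\lb_i+\sum_{k\ne i}\frac1{\lb_i-\lb_k}\Bigr)dt
+\sqrt{\tfrac2\beta}\Bigl(\sum_{j=1}^nO_{ij}^2\,db_{jj}
+\sqrt2\sum_{j<k\le n}O_{ij}O_{ik}\,db_{jk}\Bigr),\\
d\mu_j&=\Bigl(-\mu_j+\sum_{k\ne j}\frac1{\mu_j-\mu_k}\Bigr)dt
+\sqrt{\tfrac2\beta}\,db_{jj},
\end{aligned}
\end{equation}
with independent standard Brownian motions $b_{jk}$, $j\le k$. The coefficients
are defined on $\Wo_n$. By a \emph{solution} we therefore mean a continuous
adapted process $x_t\in W_n$ that lies in $\Wo_n$ for almost every $t$ and
satisfies the integrated equations, with absolutely convergent drift integrals.
Since $O$ is orthogonal, the differential operator attached to \eqref{sde} is
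\[
\cA:=\beta^{-1}L_n-\cE,\qquad
\cE:=\sum_i\lb_i\partial_{\lb_i}+\sum_j\mu_j\partial_{\mu_j},
\]
where
\begin{equation}\label{L}
L_n:=L_\lb+L_\mu+2\sum_{i=1}^n\sum_{j=1}^{n-1}O_{ij}^2\,
\partial_{\lb_i}\partial_{\mu_j},\qquad
L_\xi:=\sum_i\partial_{\xi_i}^2
+\beta\sum_{i\ne k}\frac{\partial_{\xi_i}}{\xi_i-\xi_k}.
\end{equation}

For $\beta=1,2,4$, let $\mathcal H_n$ be the space of real, complex or
quaternionic Hermitian matrices, with scalar product $\re\Tr AB$ and Laplacian
$\nabla^2$. Let $\mathcal U_{n-1}$ be the group of unitary matrices over the
same field that fix the last basis vector, with Haar probability measure $dU$.
Write $B^{(k)}$ for the upper left $k\times k$ minor of $B$, and
$x(B):=(\spec B,\spec B^{(n-1)})$. The \emph{matrix Dyson process} $B_t$ has
generator $\beta^{-1}\nabla^2-B\cdot\nabla$. The main theorem of \cite{ANvM}
says that $x(B_t)$ is a diffusion with generator $\cA$, and expresses its
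transition density through
\begin{equation}\label{G}
G(A,B):=\int_{\mathcal U_{n-1}}e^{\re\Tr AUBU^{-1}}\,dU .
\end{equation}
If $A,B$ have diagonal minors $\mathsf X,\mathsf Y$, borders
$\mathsf w,\mathsf v$ and zero corner entries, this is the integral called
$G^{(\beta)}_{n-1}(\mathsf X,\mathsf Y;\mathsf w,\mathsf v)$ there.

We now define a substitute for $G$. Call $a_1,\dots,a_n\in\R$ and
$s_1,\dots,s_{n-1}\ge0$ \emph{Jacobi parameters} of $x\in W_n$ if $x=x(T)$ for
the symmetric tridiagonal matrix with $T_{kk}=a_k$ and $T_{k,k+1}=\sqrt{s_k}$.
Every $x$ has such parameters: take \eqref{bord}, or a limit of such matrices,
and tridiagonalize it by an orthogonal matrix fixing the last basis vector. On
$\Wo_n$ they are unique and depend smoothly on $x$, being produced by Euclid's
algorithm for $P,Q$. For $\zeta\ge0$ the point $\zeta x$ has parameters
$(\zeta a,\zeta^2s)$.

Let $\Fo(\theta;z)=\sum_kz^k/(k!\,(\theta)_k)$, and let $\Dir_m$ be the
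Dirichlet law with $m$ parameters all equal to $\theta$. For $x\in W_n$ and
$y\in\Wo_n$, define $K_1(x,y):=e^{xy}$ and
\begin{equation}\label{Krec}
K_n(x,y):=e^{a_n\alpha}\int K_{n-1}\bigl(\tilde x,[\mu,p]\bigr)
\prod_{j=1}^{n-1}\Fo(\theta;s_{n-1}\rho_jp_j)\,\Dir_{n-1}(dp).
\end{equation}
Here $(\mu,\rho,\alpha)$ are the bordered coordinates of $y$, and
$\tilde x\in W_{n-1}$ has the parameters of $x$ with $a_n,s_{n-1}$ removed. We
shall see that $K_n$ does not depend on the choice of parameters.

By \eqref{wr} and Lemma~\ref{l:meas} below, the recursion unfolds into an
integral over the Gelfand--Tsetlin patterns $\lb^{1},\dots,\lb^{n}$ with top
rows $(\lb^n,\lb^{n-1})=y$. Put $P_k(z)=\prod_j(z-\lb^k_j)$ and
$\sigma_k=\sum_j\lb_j^k$, with $P_0=1$, $\sigma_0=0$. Then
\begin{multline}\label{KGT}
K_n(x,y)=\int\prod_{k=1}^ne^{a_k(\sigma_k-\sigma_{k-1})}
\prod_{k=1}^{n-1}\prod_{j=1}^k
\Fo\Bigl(\theta;-s_k\frac{P_{k+1}(\lb^k_j)P_{k-1}(\lb^k_j)}
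{P_k'(\lb_j^k)^2}\Bigr)\\
\times\prod_{k=2}^{n-1}\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,
\frac{\Delta(\lb^{k-1})\,\Delta(\lb^k,\lb^{k-1})^{\theta-1}}
{\Delta(\lb^k)^{\beta-1}}\,d\lb^{k-1}.
\end{multline}
Finally, let $N_n:=\frac n2+\frac\beta4n(n-1)$ and, for $y=(\lb,\mu)\in\Wo_n$,
\[
m_n(dy):=C_n\,\Delta(\lb)\Delta(\mu)\Delta(\lb,\mu)^{\theta-1}d\lb\,d\mu,\qquad
C_n^{-1}:=(2\pi)^{n/2}\prod_{j=1}^{n-1}\Gamma(j\theta).
\]

\begin{theorem}\label{t:main}
Let $n\ge2$ and $\beta>0$.
\begin{enumerate}
\item[(i)] For every $x\in W_n$, the SDE \eqref{sde} has a weak solution
starting at $x$, unique in law. It is a Feller diffusion. With $c:=e^{-t}$, its
transition probability is
\begin{equation}\label{pt}
p_t(x,dy)=\Bigl(\frac{\beta}{1-c^2}\Bigr)^{N_n}
e^{-\frac{\beta(c^2|x|^2+|y|^2)}{2(1-c^2)}}\,
K_n\Bigl(\frac{\beta c}{1-c^2}\,x,\,y\Bigr)\,m_n(dy).
\end{equation}
\item[(ii)] The diffusion is reversible for the probability measure
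$\pi_n:=\beta^{N_n}e^{-\beta|y|^2/2}m_n$. The space $L^2(\pi_n)$ is the
orthogonal sum of the spaces $e^{-L_n/(2\beta)}\cP_n^k$, $k\ge0$, and $p_t$ acts
on the $k$th of them as $e^{-kt}$. The multiplicities have generating function
$\prod_{i=1}^n(1-q^i)^{-1}\prod_{j=1}^{n-1}(1-q^j)^{-1}$.
\item[(iii)] Let $x\in\Wo_n$. If $\beta\ge2$, the solution almost surely stays
in $\Wo_n$, and it is strong and pathwise unique. If $\beta<2$, it almost surely
hits the boundary of $W_n$.
\end{enumerate}
\end{theorem}

The kernel \eqref{pt} is derived in Section~\ref{s:tr}, where (ii) is also
proved. Parts (i) and (iii) are proved in Section~\ref{s:sde}. We make no claim
about pathwise uniqueness after the boundary has been reached.

The next theorem, proved in Section~\ref{s:K}, shows that $K_n$ has the
characteristic properties of a Harish-Chandra--Itzykson--Zuber (HCIZ) integral.
For $f\in\cP_n^d$, viewed as a multiplication operator, define the differential
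operator
\[
\partial(f):=\frac1{2^d\,d!}(\ad L_n)^d(f),
\]
and extend the definition linearly to $\cP_n$.

\begin{theorem}\label{t:K}
\begin{enumerate}
\item[(i)] For $\beta=1,2,4$ and $A,B\in\mathcal H_n$ with $x(B)\in\Wo_n$, one
has $G(A,B)=K_n(x(A),x(B))$.
\item[(ii)] For every $\beta>0$, the map $f\mapsto\partial(f)$ is an injective
algebra homomorphism, and $\partial(|x|^2)=L_n$. Thus $L_n$ lies in an algebra
generated by $2n-1$ algebraically independent commuting differential operators.
For $x,y\in\Wo_n$ and $f\in\cP_n$,
\[
K_n(x,y)=K_n(y,x),\qquad \partial(f)K_n(\cdot,y)=f(y)\,K_n(\cdot,y).
\]
\end{enumerate}
\end{theorem}

It was asked in \cite{ANvM} whether $G$ has a representation like the HCIZ
formula. Formula \eqref{KGT} is the analogue of the Gelfand--Tsetlin form of that
formula; it is not a determinant. Bessel functions cannot be avoided, since
$K_2(x,y)=e^{a_1\mu_1+a_2\alpha}I_0(2\sqrt{s_1\rho_1})$ for $\beta=2$.

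The joint moments of the two levels obey a duality $\beta\leftrightarrow4/\beta$.
For a single level ($r=0$ or $r=m$ below) it is due to Desrosiers \cite{De}.

\begin{corollary}\label{c:dual}
For $0\le r\le m$ let $F(z;x):=\prod_{i\le r}P(z_i)\prod_{r<i\le m}Q(z_i)$. Let
\[
\mathfrak D:=\sum_{i=1}^m\partial_{z_i}^2+\frac4\beta\sum_{i<j}
\Bigl(\frac{\partial_{z_i}-\partial_{z_j}}{z_i-z_j}
-\frac{1-\tau_{ij}}{(z_i-z_j)^2}\Bigr)
\]
be the Dunkl Laplacian, where $\tau_{ij}$ exchanges $z_i$ and $z_j$. Then
\[
\E_xF(z;x_t)=e^{-(1-c^2)\mathfrak D/4}F(z;cx).
\]
\end{corollary}

In \cite{ANvM} the spectra of three consecutive minors were shown to be
non-Markovian for $\beta=2,4$ and generic initial conditions.
Section~\ref{s:more} settles all families of leading minors, including the real
case and the stationary process.

\begin{theorem}\label{t:more}
Let $\beta=1,2$ or $4$, let $B_0$ have any law, and let
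$\emptyset\ne I\subset\{1,\dots,n\}$. The process $(\spec B_t^{(k)})_{k\in I}$
is Markov, possibly inhomogeneous in time, if and only if $\max I-\min I\le1$.
\end{theorem}

\section{Some identities for the generator}\label{s:id}

We first write $m_n$ and $L_n$ in the two charts. The computation for the
measure is the classical one of Dixon and Anderson \cite{An}.

\begin{lemma}\label{l:meas}
For fixed $\lb$, the law $\Dir_n(dw)$ corresponds to
\[
\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,
\Delta(\lb)^{1-\beta}\Delta(\mu)\Delta(\lb,\mu)^{\theta-1}d\mu .
\]
Moreover $|x|^2=\sum\mu_j^2+2\sum\rho_j+\alpha^2$, and
\begin{equation}\label{meas}
m_n=\frac{C_n\Gamma(\theta)^n}{\Gamma(n\theta)}\,\Delta(\lb)^\beta d\lb\,\Dir_n(dw)
=C_n\,\Delta(\mu)^\beta\prod_j\rho_j^{\theta-1}\,d\mu\,d\rho\,d\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wr}, $\prod w_i=\Delta(\lb,\mu)/\Delta(\lb)^2$ and
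$\prod\rho_j=\Delta(\lb,\mu)/\Delta(\mu)^2$. Also
\[
\frac{\partial w_i}{\partial\mu_j}=-\frac{w_i}{\lb_i-\mu_j},\qquad
\frac{\partial\rho_j}{\partial\lb_i}=\frac{\rho_j}{\lb_i-\mu_j},\qquad
\frac{\partial\alpha}{\partial\lb_i}=1 .
\]
Cauchy's determinant, and its limiting form with a column of ones, give
\[
\Bigl|\frac{\partial(w_1,\dots,w_{n-1})}{\partial\mu}\Bigr|
=\frac{\Delta(\mu)}{\Delta(\lb)},\qquad
\Bigl|\frac{\partial(\rho,\alpha)}{\partial\lb}\Bigr|
=\frac{\Delta(\lb)}{\Delta(\mu)} .
\]
The statements on measures follow. The formula for $|x|^2$ is the trace of the
square of \eqref{bord}.
\end{proof}

For $\xi,u\in\R^m$ define
\begin{align*}
\Omega_{ij}&:=2u_iu_j(\partial_{u_i}-\partial_{u_j})^2
-\beta(u_i-u_j)(\partial_{u_i}-\partial_{u_j}),\\
\cD_{\xi,u}&:=L_\xi+\sum_{i<j}\frac{\Omega_{ij}}{(\xi_i-\xi_j)^2},\qquad
\cS_u:=\sum_j\bigl(2u_j\partial_{u_j}^2+\beta\partial_{u_j}\bigr).
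\end{align*}
The operator $\cD_{\xi,u}$ is tangent to the hyperplanes $\sum u_j=\mathrm{const}$
and commutes with dilations of $u$. For $\beta=1,2$ it describes the
eigenvector flow used by Bourgade and Yau \cite{BY}.

\begin{lemma}\label{l:charts}
For every $\beta>0$,
\begin{equation}\label{charts}
L_n=\cD_{\lb,w}=\cD_{\mu,\rho}+\cS_\rho+\partial_\alpha^2\qquad\text{on }\Wo_n.
\end{equation}
\end{lemma}

\begin{proof}
The charts do not involve $\beta$, and the coefficients of the three operators
are affine in $\beta$. It is therefore enough to treat $\beta=1,2$. We show
that each operator then computes $\nabla^2$ on functions of $x(B)$.

For $L_n$ this is the formula for the generator in \cite{ANvM}, which also holds
for $\beta=4$. We recall the reason. The gradient of a simple eigenvalue is its
spectral projector. Hence $\nabla\lb_i\cdot\nabla\lb_k=\delta_{ik}$,
$\nabla\mu_j\cdot\nabla\mu_k=\delta_{jk}$ and
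$\nabla\lb_i\cdot\nabla\mu_j=O_{ij}^2$. Second order perturbation theory gives
$\nabla^2\lb_i=\beta\sum_{k\ne i}(\lb_i-\lb_k)^{-1}$, and likewise for $\mu_j$.

Next fix a vector $v$. For a Hermitian matrix $M$ with simple spectrum $\xi$,
let $u_i$ be the squared norm of the projection of $v$ on the $i$th eigenline.
We claim that the Laplacian in $M$ acts on functions of $(\xi,u)$ as
$\cD_{\xi,u}$. By unitary invariance we may take $M$ diagonal. The diagonal
directions contribute $\sum\partial_{\xi_i}^2$. The remaining orthonormal
directions are $(\varepsilon E_{ij}+\bar\varepsilon E_{ji})/\sqrt2$, where $i<j$
and $\varepsilon$ runs over the $\beta$ basis units of the field. A step $h$ in
such a direction changes $\xi_i$ and $u_i$, up to $O(h^3)$, by
\[
\frac{h^2}{2(\xi_i-\xi_j)}\qquad\text{and}\qquad
\frac{\sqrt2\,h\re(\bar v_i\varepsilon v_j)}{\xi_i-\xi_j}
+\frac{h^2(u_j-u_i)}{2(\xi_i-\xi_j)^2}.
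\]
It changes $\xi_j$ and $u_j$ by the opposite amounts and fixes the other
coordinates. Summing the second derivatives in $h$, and using
$\sum_\varepsilon(\re\bar v_i\varepsilon v_j)^2=u_iu_j$, proves the claim.

Taking $M=B$ and $v=e_n$ gives $\cD_{\lb,w}$. For the last expression in
\eqref{charts}, let $v$ be the border of $B$. Then $\nabla^2$ is the sum of the
Laplacian in $B^{(n-1)}$, one half of the Euclidean Laplacian in $v$, and
$\partial^2/\partial B_{nn}^2$. These act as $\cD_{\mu,\rho}$, $\cS_\rho$ and
$\partial_\alpha^2$ respectively.
\end{proof}

Put $\cC(f,g):=\frac12\bigl(L_n(fg)-fL_ng-gL_nf\bigr)$. This form does not depend
on $\beta$, so it can be computed as $\nabla f\cdot\nabla g$ on real symmetric
matrices.

\begin{lemma}\label{l:poly}
For $\Phi,\Psi\in\{P,Q\}$ one has $L_n\Phi(z)=-\theta\,\Phi''(z)$ and
\begin{equation}\label{carre}
\cC\bigl(\Phi(z_1),\Psi(z_2)\bigr)
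=\frac{\Phi(z_1)\Psi'(z_2)-\Phi'(z_1)\Psi(z_2)}{z_1-z_2}
+\frac{\Phi(z_1)\Psi(z_2)-\Psi(z_1)\Phi(z_2)}{(z_1-z_2)^2}.
\end{equation}
Consequently $L_n\cP_n^k\subset\cP_n^{k-2}$.
\end{lemma}

\begin{proof}
From \eqref{L},
\[
L_nP(z)=-\beta P(z)\sum_{i<k}\frac1{(z-\lb_i)(z-\lb_k)}=-\theta P''(z),
\]
and the same holds for $Q$. Let $B$ be real symmetric, $R_i:=(z_i-B)^{-1}$, and
$g:=Q/P$, so that $g(z_i)=e_n^\top R_ie_n$. Then
\[
\nabla P(z_1)=-P(z_1)R_1,\qquad
\nabla Q(z_2)=-Q(z_2)\Bigl(R_2-\frac{R_2e_ne_n^\top R_2}{g(z_2)}\Bigr),
\]
because the last bracket is the resolvent of $B^{(n-1)}$ bordered by zeros. The
resolvent identity gives
\begin{align*}
\Tr R_1R_2&=\frac{(P'/P)(z_2)-(P'/P)(z_1)}{z_1-z_2},\\
e_n^\top R_2R_1R_2e_n&=-\frac{g'(z_2)}{z_1-z_2}-\frac{g(z_2)-g(z_1)}{(z_1-z_2)^2}.
\end{align*}
The first line proves \eqref{carre} for $(P,P)$ and, applied to $B^{(n-1)}$, for
$(Q,Q)$. The two lines together with $g'/g=Q'/Q-P'/P$ prove it for $(P,Q)$. The
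case $(Q,P)$ follows by symmetry.

The left side of \eqref{carre} is a polynomial in $z_1,z_2$. Its product with
$(z_1-z_2)^2$ has coefficients in $\cP_n$, so it has coefficients in $\cP_n$
itself. Thus $L_nf$ and $\cC(f,g)$ lie in $\cP_n$ whenever $f,g$ are coefficients
of $P$ or $Q$, and the chain rule gives $L_n\cP_n\subset\cP_n$. The degree drops
by two by homogeneity.
\end{proof}

In particular, $e^{tL_n}$ is defined on $\cP_n$ for all real $t$ by a
terminating series.

For $a\in\R$ and $s\ge0$, let $J_{a,s}:W_{n-1}\to W_n$ be the map that appends
$a,s$ to the Jacobi parameters. On polynomials it reads
\[
(\tilde P,\tilde Q)\longmapsto(P,Q)=\bigl((z-a)\tilde P-s\tilde Q,\ \tilde P\bigr).
\]
By \eqref{pf}, each $f\in\cP_n$ is a polynomial $f(\mu,\rho,\alpha)$ in the
bordered coordinates. Moreover $f\circ J_{a,s}\in\cP_{n-1}$, and
\begin{equation}\label{J}
(f\circ J_{a,s})([\mu,p])=f(\mu,sp,a).
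\end{equation}

\begin{lemma}\label{l:fact}
Let $f\in\cP_n$ and $g:=e^{t(\cS_\rho+\partial_\alpha^2)/2}f$. Then $g\in\cP_n$, and
\[
(e^{tL_n/2}f)\circ J_{a,s}=e^{tL_{n-1}/2}(g\circ J_{a,s}).
\]
\end{lemma}

\begin{proof}
Expanding $P/Q$ at infinity shows that $\cP_n$ is generated by $\alpha$, the
coefficients of $Q$, and the sums $M_k:=\sum_j\rho_j\mu_j^k$, $k\ge0$. We have
\[
\cS_\rho M_k=\beta\sum_j\mu_j^k,\qquad
\cS_\rho(M_kM_l)-M_k\cS_\rho M_l-M_l\cS_\rho M_k=4M_{k+l}.
\]
So $\cS_\rho$ and $\partial_\alpha^2$ map $\cP_n^k$ to $\cP_n^{k-2}$. By
Lemmas~\ref{l:charts} and~\ref{l:poly}, so does $\cD_{\mu,\rho}$.

These three operators commute. The only point to check is
$[\cS_\rho,\Omega_{ij}]=0$. In the variables $r=\rho_i+\rho_j$ and $q=\rho_i/r$,
\[
\Omega_{ij}=2q(1-q)\partial_q^2+\beta(1-2q)\partial_q ,
\]
while the terms $i$ and $j$ of $\cS_\rho$ add up to
$2r\partial_r^2+2\beta\partial_r+r^{-1}\Omega_{ij}$. This operator commutes with
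$\Omega_{ij}$, and so do the other terms of $\cS_\rho$. Therefore
$e^{tL_n/2}f=e^{t\cD_{\mu,\rho}/2}g$.

It remains to show that
\[
(\cD_{\mu,\rho}\,h)\circ J_{a,s}=L_{n-1}(h\circ J_{a,s}),\qquad h\in\cP_n .
\]
For $s>0$ this follows from \eqref{J}, the dilation invariance of $\cD$, and the
identity $L_{n-1}=\cD_{\mu,p}$ of Lemma~\ref{l:charts}. Both sides are
polynomials in $s$ with coefficients in $\cP_{n-1}$, so it also holds for $s=0$.
\end{proof}

\begin{remark}
Up to normalization, $\Omega_{ij}$ is the two-site generator of the Brownian
energy process. The relation $[\cS_\rho,\Omega_{ij}]=0$ is part of its known
$\mathfrak{su}(1,1)$ symmetry \cite{GKRV}.
\end{remark}

\section{Transition probabilities}\label{s:tr}

We start with a bound on $K_n$. Since $(\theta)_k\ge\min(\theta,1)^kk!$, we have
$|\Fo(\theta;z^2)|\le e^{C|z|}$. Also $|x|^2=\sum a_k^2+2\sum s_k$. Induction in
\eqref{Krec}, with the formula for $|y|^2$ in Lemma~\ref{l:meas}, shows that
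$K_n$ is positive, continuous in $y\in\Wo_n$, and extends to an entire function
of $(a,s)$. It also gives
\begin{equation}\label{bound}
|K_n(\zeta x,y)|\le e^{C|\zeta|\,|x|\,|y|},\qquad\zeta\in\mathbb C,
\end{equation}
where $C=C(n,\beta)$ and $\zeta x$ stands for the parameters
$(\zeta a,\zeta^2s)$.

\begin{proposition}\label{p:heat}
For $t>0$ and $x\in W_n$, with any choice of Jacobi parameters, put
\[
h_t(x,dy):=t^{-N_n}e^{-(|x|^2+|y|^2)/(2t)}K_n(x/t,y)\,m_n(dy).
\]
Then $\int f(y)\,h_t(x,dy)=(e^{tL_n/2}f)(x)$ for all $f\in\cP_n$. In particular
$h_t(x,\cdot)$ is a probability measure.
\end{proposition}

\begin{proof}
All integrals below converge absolutely, by \eqref{meas} and \eqref{bound}. For
$n=1$, $h_t$ is the Gaussian kernel. Let $n\ge2$, $a:=a_n$ and $s:=s_{n-1}$, so
that $x=J_{a,s}\tilde x$. Lemma~\ref{l:fact} and the induction hypothesis give
\begin{equation}\label{step}
(e^{tL_n/2}f)(x)=\int g(\mu,sp,a)\,h_t(\tilde x,d\tilde y),\qquad
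\tilde y=[\mu,p]\in\Wo_{n-1}.
\end{equation}
The operator $\rho\partial_\rho^2+\theta\partial_\rho$ generates one half of a
squared Bessel process of dimension $\beta$. On polynomials, its exponential at
a point $\rho_0\ge0$ is integration against
\[
q_t(\rho_0,\rho)\,d\rho=\frac{\rho^{\theta-1}}{\Gamma(\theta)\,t^\theta}\,
e^{-(\rho_0+\rho)/t}\,\Fo\Bigl(\theta;\frac{\rho_0\rho}{t^2}\Bigr)d\rho .
\]
Indeed, both send $\rho^k$ to $\sum_j\binom kj(\theta+j)_{k-j}\,t^{k-j}\rho_0^j$.
Insert this kernel and the Gaussian kernel into the definition of $g$, and use
the first form of $m_{n-1}$ in \eqref{meas}. Then \eqref{step} becomes the
integral of $f(\mu,\rho,\alpha)$ against
\begin{multline*}
\frac{C_{n-1}\Gamma(\theta)^{n-1}}{\Gamma((n-1)\theta)}\,t^{-N_{n-1}}
e^{-(|\tilde x|^2+\sum\mu_j^2)/(2t)}K_{n-1}\bigl(\tilde x/t,[\mu,p]\bigr)\,
\Delta(\mu)^\beta d\mu\,\Dir_{n-1}(dp)\\
\times\frac{e^{-(\alpha-a)^2/(2t)}}{\sqrt{2\pi t}}\,d\alpha
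\prod_{j=1}^{n-1}q_t(sp_j,\rho_j)\,d\rho_j .
\end{multline*}
Let $y$ have bordered coordinates $(\mu,\rho,\alpha)$. Since $\sum p_j=1$ and
$|x|^2=|\tilde x|^2+2s+a^2$, the exponentials combine to
$e^{-(|x|^2+|y|^2)/(2t)}e^{a\alpha/t}$. The power of $t^{-1}$ is
$N_{n-1}+\frac12+(n-1)\theta=N_n$. The constant is
$C_{n-1}/(\sqrt{2\pi}\,\Gamma((n-1)\theta))=C_n$. By \eqref{Krec}, the integral
over $p$, multiplied by $e^{a\alpha/t}$, equals $K_n(x/t,y)$. The remaining
factors give the second form of $m_n$ in \eqref{meas}.
\end{proof}

To pass from polynomials to measures we use the moment problem.

\begin{lemma}\label{l:mom}
Let $\nu$ be a probability measure on $W_n$ with $\int e^{|y|}d\nu<\infty$. Then
$\nu$ is determined among probability measures on $W_n$ by the integrals of the
elements of $\cP_n$. Convergence of all these integrals to those of $\nu$ implies
weak convergence to $\nu$, and $\cP_n$ is dense in $L^2(\nu)$.
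\end{lemma}

\begin{proof}
Symmetrize $\nu$ under the permutations of $\lb$ and of $\mu$. The resulting
measure on $\R^{2n-1}$ determines $\nu$, and its moments are integrals of
elements of $\cP_n$. It has an exponential moment, because $|\mu_j|\le|y|$ on
$W_n$. For such a measure, determinacy, the method of moments and the density of
polynomials in $L^2$ are classical. Averaging the approximating polynomials over
the permutations gives the last claim.
\end{proof}

By \eqref{bound}, the lemma applies to $h_t(x,\cdot)$. Hence this measure, and
with it $K_n$, does not depend on the choice of Jacobi parameters. From now on
$p_t$ denotes the right side of \eqref{pt}, that is,
\begin{equation}\label{ph}
p_t(x,\cdot)=h_{(1-c^2)/\beta}(cx,\cdot),\qquad p_0(x,\cdot)=\delta_x .
\end{equation}
Note also that $\pi_n=h_{1/\beta}(0,\cdot)$.

\begin{proposition}\label{p:semi}
The kernels $p_t$ form a Feller semigroup on $W_n$, which acts on $\cP_n$ as
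$e^{t\cA}$ and has the properties stated in Theorem~\ref{t:main}(ii).
\end{proposition}

\begin{proof}
\textbf{(a)} \emph{The semigroup.} Let $f\in\cP_n^k$ and
$H:=e^{-L_n/(2\beta)}f$. The relation $[L_n,\cE]=2L_n$ gives $\cA H=-kH$. By
Proposition~\ref{p:heat} and homogeneity,
\[
p_tH(x)=\bigl(e^{-c^2L_n/(2\beta)}f\bigr)(cx)=c^kH(x).
\]
These polynomials $H$ span $\cP_n$, so $p_t=e^{t\cA}$ on $\cP_n$.
Lemma~\ref{l:mom} now gives $p_sp_t=p_{s+t}$, and the weak continuity of
$(t,x)\mapsto p_t(x,\cdot)$ on $[0,\infty)\times W_n$. For $t>0$, \eqref{bound}
shows that the $p_t(x,\cdot)$-measure of a compact set tends to $0$ as
$|x|\to\infty$. So the semigroup is Feller.

\textbf{(b)} \emph{Reversibility.} In the bordered chart, $\pi_n$ has a density
proportional to
$\omega:=\Delta(\mu)^\beta\prod\rho_j^{\theta-1}e^{-\beta|x|^2/2}$, and
$\cE=\sum\mu_j\partial_{\mu_j}+2\sum\rho_j\partial_{\rho_j}+\alpha\partial_\alpha$.
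With $\partial_{ij}:=\partial_{\rho_i}-\partial_{\rho_j}$, formula \eqref{charts}
becomes
\[
\beta\cA=\frac1\omega\Bigl(\sum_j\partial_{\mu_j}\omega\,\partial_{\mu_j}
+\partial_\alpha\omega\,\partial_\alpha
+2\sum_j\partial_{\rho_j}\rho_j\omega\,\partial_{\rho_j}
+2\sum_{i<j}\partial_{ij}\frac{\rho_i\rho_j\,\omega}{(\mu_i-\mu_j)^2}\,
\partial_{ij}\Bigr).
\]
Fix $f,g\in\cP_n$. For $\beta>4$, integration by parts produces no boundary
terms, so
\[
\int(f\cA g-g\cA f)\,\omega\,d\mu\,d\rho\,d\alpha=0 .
\]
By Lemma~\ref{l:poly}, $\beta(f\cA g-g\cA f)$ is a polynomial in
$(\mu,\rho,\alpha,\beta)$. The integral is therefore holomorphic in
$\re\beta>0$, and it vanishes for all $\beta>0$.

It follows that $p_t$ is symmetric on $\cP_n\subset L^2(\pi_n)$. Taking $g=1$
and using Lemma~\ref{l:mom}, we get $\pi_np_t=\pi_n$. So $p_t$ is a contraction
of $L^2(\pi_n)$, and it is self-adjoint because $\cP_n$ is dense. The
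eigenspaces found in (a) are then orthogonal, and their span is dense. The
generating function follows because $\cP_n$ is freely generated by the
elementary symmetric polynomials of $\lb$ and of $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dual}]
By Lemma~\ref{l:poly} and the product rule, $L_nF=-\theta\,\mathfrak DF$. The
two operators act on different variables, so
$e^{uL_n/2}F=e^{-u\theta\mathfrak D/2}F$. Take $u=(1-c^2)/\beta$ and use
Proposition~\ref{p:heat}, \eqref{ph} and Theorem~\ref{t:main}(i).
\end{proof}

\section{The group integral and the commuting operators}\label{s:K}

Let $\gamma:=e^{-|y|^2/2}m_n=h_1(0,\cdot)$.

\begin{proof}[Proof of Theorem~\ref{t:K}(i)]
Let $Z$ be a standard Gaussian element of $\mathcal H_n$, and $x:=x(A)$. For
$f\in\cP_n$, the function $B\mapsto f(x(B))$ is a polynomial in the entries of
$B$, with Laplacian $(L_nf)(x(B))$. Hence $\E f(x(A+Z))=(e^{L_n/2}f)(x)$. By
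Proposition~\ref{p:heat} and Lemma~\ref{l:mom}, $x(A+Z)$ has law
$e^{-|x|^2/2}K_n(x,y)\gamma(dy)$. In particular $x(Z)$ has law $\gamma$.

On the other hand, shifting the Gaussian density and averaging over
$\mathcal U_{n-1}$ gives, for bounded measurable $\phi$,
\[
\E\,\phi(x(A+Z))=e^{-|x|^2/2}\,\E\bigl[\phi(x(Z))\,G(A,Z)\bigr].
\]
A matrix $B$ with $x(B)=y\in\Wo_n$ is conjugate under $\mathcal U_{n-1}$ to
\eqref{bord}: diagonalize the minor, and remove the phases of the border by a
diagonal unitary matrix. So $G(A,B)$ is a continuous function of $y$. It equals
$K_n(x,y)$ for $\gamma$-almost every $y$, hence for all $y\in\Wo_n$.
\end{proof}

The formula defining $\partial(f)$ is modelled on Heckman's formula for Dunkl
operators \cite{He}, and the scalar product below on the theory of generalized
Hermite polynomials \cite{BF,Ro}. Here no Dunkl operators are given in advance,
and commutativity is deduced from reversibility.

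\begin{proof}[Proof of Theorem~\ref{t:K}(ii)]
Write $L=L_n$ and $\hat f:=e^{-L/2}f$. Equip $\cP_n$ with the scalar product
$(f,g):=\int\hat f\hat g\,d\gamma$. By Proposition~\ref{p:semi} and a dilation,
the spaces $\cP_n^k$ are mutually orthogonal. For $f\in\cP_n^d$ the operator
\[
e^{L/2}fe^{-L/2}=\sum_{j\ge0}\frac{(\ad L)^j(f)}{2^jj!}
\]
is symmetric, since its matrix element between $g$ and $h$ is
$\int f\hat g\hat h\,d\gamma$. The $j$th term changes the degree by $d-2j$.
Comparing degrees, we see that the term $j=d$ is the adjoint of the term $j=0$.
In other words, $\partial(f)$ is the adjoint of multiplication by $f$.

So $f\mapsto\partial(f)$ is an injective homomorphism into the operators on
$\cP_n$. A differential operator on $\Wo_n$ is determined by its action on
$\cP_n$, because the coefficients of $P$ and $Q$ are coordinates. This proves
the first assertion. Next, $\nabla\Tr B^2=2B$ gives $\cC(|x|^2,g)=2\cE g$, so
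$[L,|x|^2]=4\cE+4N_n$. Hence $(\ad L)^2(|x|^2)=8L$, that is,
$\partial(|x|^2)=L$.

Let $K^k(x,y):=\sum_\phi\phi(x)\phi(y)$, where $\phi$ runs over an orthonormal
basis of $\cP_n^k$, and let $K^k:=0$ for $k<0$. By adjointness,
\begin{equation}\label{low}
\partial(f)K^k(\cdot,y)=f(y)K^{k-d}(\cdot,y),\qquad f\in\cP_n^d .
\end{equation}
We claim that
\begin{equation}\label{series}
K_n(\zeta x,y)=\sum_{k\ge0}\zeta^kK^k(x,y).
\end{equation}
Expand the entire function $e^{-\zeta^2|x|^2/2}K_n(\zeta x,y)$ as
$\sum_k\zeta^k\kappa_k(x,y)$. By \eqref{bound} and Cauchy's formula,
$\kappa_k(x,\cdot)$ is continuous and lies in $L^2(\gamma)$. For
$\phi\in\cP_n^l$ and $\zeta\ge0$, Proposition~\ref{p:heat} gives
\[
\int\hat\phi(y)\,e^{-\zeta^2|x|^2/2}K_n(\zeta x,y)\,\gamma(dy)=\zeta^l\phi(x).
\]
By \eqref{bound} we may compare coefficients of $\zeta$, and we obtain
$\int\hat\phi\,\kappa_k(x,\cdot)\,d\gamma=\delta_{kl}\phi(x)$. As $\phi$ runs
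over the bases of all degrees, the $\hat\phi$ form an orthonormal basis of
$L^2(\gamma)$. Therefore
\[
\kappa_k(x,\cdot)=e^{-L/2}K^k(x,\cdot)
=\sum_j\frac{(-|x|^2/2)^j}{j!}\,K^{k-2j}(x,\cdot),
\]
where the last step uses \eqref{low} with $f=|\cdot|^2$. Multiplying the power
series by $e^{\zeta^2|x|^2/2}$ proves \eqref{series}.

The symmetry of $K_n$ follows at $\zeta=1$. There \eqref{series} is the
expansion of an entire function of $(a,s)$ into weighted homogeneous
polynomials, so it converges locally uniformly with all derivatives. Since
$(a,s)$ depends smoothly on $x\in\Wo_n$, we may apply $\partial(f)$ term by term.
Then \eqref{low} gives the eigenvalue equation.
\end{proof}

\section{The SDE for two consecutive levels}\label{s:sde}

Say that a continuous $W_n$-valued process, adapted to a filtration $(\cF_t)$,
\emph{solves the martingale problem} if
\begin{equation}\label{mp}
f(x_t)-f(x_0)-\int_0^t\cA f(x_u)\,du
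\end{equation}
is a local martingale for every $f\in\cP_n$. By Lemma~\ref{l:poly}, $\cA f$ is a
polynomial, so this makes sense on the boundary too. Applying the definition to
$f$, $g$ and $fg$ shows that
\begin{equation}\label{qv}
d\langle f(x),g(x)\rangle_t=\tfrac2\beta\,\cC(f,g)(x_t)\,dt .
\end{equation}

We shall use the theorem of C\'epa and L\'epingle \cite{CL}: for every $\beta>0$
and every weakly increasing initial vector, Dyson's equation
\begin{equation}\label{dyson}
d\xi_i=\Bigl(-\xi_i+\sum_{k\ne i}\frac1{\xi_i-\xi_k}\Bigr)dt
+\sqrt{\tfrac2\beta}\,db_i
\end{equation}
has a continuous solution with ordered coordinates, whose drift integrals
converge absolutely.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
\textbf{(a)} \emph{Uniqueness.} We follow the usual argument for polynomial
diffusions \cite{FL}. By It\^o's formula, a solution of \eqref{sde} solves the
martingale problem. Let $x_t$ be any solution of the latter, started at a fixed
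point. Since $\cA$ does not raise degrees,
$\cA(1+|x|^2)^k\le C_k'(1+|x|^2)^k$ on $W_n$. Localization and Gronwall's lemma
show that all moments of $|x_t|$ are bounded on compact time intervals. By
\eqref{qv}, the processes \eqref{mp} are then true martingales.

For $f$ of degree at most $k$, the conditional expectations
$\E[f(x_t)\mid\cF_s]$, $t\ge s$, therefore satisfy a finite linear system of
differential equations. Its solution is
\[
\E[f(x_t)\mid\cF_s]=e^{(t-s)\cA}f(x_s).
\]
By Proposition~\ref{p:semi} and Lemma~\ref{l:mom}, the conditional law of $x_t$
given $\cF_s$ is $p_{t-s}(x_s,\cdot)$. This proves uniqueness in law, the Markov
property and \eqref{pt}.

\textbf{(b)} \emph{Continuous paths.} Conversely, let $x_t$ be a Markov process
with semigroup $p_t$, started at $x$. For $f\in\cP_n$ put
\[
\varphi(t,y):=\int(f(y')-f(y))^4\,p_t(y,dy')
=\sum_{j=0}^4\binom4j(-f(y))^{4-j}\,(e^{t\cA}f^j)(y).
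\]
This is a smooth function of $t$ with values in a finite dimensional subspace of
$\cP_n$. Since $\cA$ has order two, $\varphi$ and $\partial_t\varphi$ vanish at
$t=0$. So $\varphi(t,y)\le Ct^2(1+|y|)^M$ for $t\le1$ and some $C,M$. By
Kolmogorov's criterion, the coefficients of $P$ and $Q$ along the process have
continuous versions. These coefficients map $W_n$ homeomorphically onto a closed
set, so $x_t$ has a continuous version. It solves the martingale problem,
because $p_t=e^{t\cA}$ on $\cP_n$. It lies in $\Wo_n$ for almost every $t$,
because $p_t(x,\cdot)$ has a density.

\textbf{(c)} \emph{The drift.} On symmetric polynomials of $\lb$ alone, $\cA$ is
the generator of \eqref{dyson}. So $\lb_t$ solves the one-level martingale
problem in the filtration $(\cF_t)$ of $x_t$. By It\^o's formula, the
C\'epa--L\'epingle process solves the same problem. The argument of (a) applies
to this problem word for word, with the $\lb$-marginal of $p_t$ in place of
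$p_t$. Hence, given $\cF_s$, the process $(\lb_{s+t})_{t\ge0}$ has the law of the
C\'epa--L\'epingle process started at $\lb_s$.

In particular, the drift integrals of $\lb$ in \eqref{sde} converge absolutely.
Subtracting them from $\lb_t-\lb_0$ leaves $\sqrt{2/\beta}$ times an
$(\cF_t)$-Brownian motion. The same holds for $\mu$, with $n-1$ in place of $n$.
Thus $x_t$ is a semimartingale with the drift of \eqref{sde}.

\textbf{(d)} \emph{The noise.} By the Kunita--Watanabe inequality, the
covariation matrix of $x_t$ has the form $\Sigma_t\,dt$. It\^o's formula and
\eqref{qv} give $df\,\Sigma_t\,dg^\top=\frac2\beta\cC(f,g)$ at $x_t$, for almost
every $t$, whenever $f,g$ are coefficients of $P$ or $Q$. On $\Wo_n$ the
differentials of these coefficients span the cotangent space. So
$\Sigma_t=\sigma\sigma^\top(x_t)$ for almost every $t$, where $\sigma$ is the
bounded matrix of noise coefficients in \eqref{sde}. A continuous local
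martingale with covariation $\sigma\sigma^\top dt$ can be written as
$\int\sigma\,db$, for a Brownian motion $b$ on an extension of the probability
space \cite[Theorem II.7.1$'$]{IW}. Hence $x_t$ solves \eqref{sde}.
\end{proof}

Together with Proposition~\ref{p:semi}, this also completes the proof of
Theorem~\ref{t:main}(ii).

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
We apply McKean's time change argument to
\[
\ell:=\log\Delta(\lb,\mu)=2\log\Delta(\mu)+\sum_j\log\rho_j ,
\]
which is finite exactly on $\Wo_n$. Put $V:=\sum_{i<j}(\mu_i-\mu_j)^{-2}$. Then
$\sum_j(\partial_{\mu_j}\log\Delta(\mu))^2=2V$ and
$\sum_j\partial_{\mu_j}^2\log\Delta(\mu)=-2V$. In the bordered chart this gives
\[
L_\mu\ell=(4\beta-4)V,\qquad
\Omega_{ij}\ell=(\beta-2)\frac{(\rho_i-\rho_j)^2}{\rho_i\rho_j}-4,\qquad
\cS_\rho\ell=\sum_j\frac{\beta-2}{\rho_j}.
\]
From \eqref{charts} we obtain $L_n\ell=(\beta-2)\Upsilon$ and
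$\cC(\ell,\ell)=2\Upsilon$, where
\[
\Upsilon:=\sum_j\frac1{\rho_j}
+\sum_{i<j}\frac{(\rho_i+\rho_j)^2}{\rho_i\rho_j(\mu_i-\mu_j)^2}.
\]
Also $\cE\ell=n(n-1)$. Let $\tau$ be the hitting time of the boundary and
$u(t):=\frac4\beta\int_0^t\Upsilon(x_s)\,ds$. By It\^o's formula and a time
change, there is a Brownian motion $b$ such that
\begin{equation}\label{ell}
\ell(x_t)+n(n-1)t=\ell(x_0)+b(u(t))+\tfrac{\beta-2}4\,u(t),\qquad t<\tau .
\end{equation}

Let $\beta\ge2$. As $t\uparrow\tau$, the right side of \eqref{ell} either
converges or has upper limit $+\infty$. On $\{\tau<\infty\}$ the left side tends
to $-\infty$. Hence $\tau=\infty$ almost surely. The coefficients of \eqref{sde}
are smooth on $\Wo_n$, so the solution is strong and pathwise unique.

Let $\beta<2$. The right side of \eqref{ell} is almost surely bounded above, so
$\ell(x_t)\to-\infty$ on $\{\tau=\infty\}$. By \eqref{pt} and Scheff\'e's lemma,
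the law of $x_t$ tends to $\pi_n$ in total variation. Fatou's lemma gives
$\mathbb P(\tau=\infty)\le\pi_n(\ell<-r)$ for every $r$. Letting $r\to\infty$
shows that $\tau<\infty$ almost surely.
\end{proof}

\section{The eigenvalues of other families of minors}\label{s:more}

\begin{proof}[Proof of Theorem~\ref{t:more}]
Each minor of $B_t$ is itself a matrix Dyson process, so we may assume
$\max I=n$. Put $k:=\min I$. If $k\ge n-1$, the Markov property is due to Dyson
\cite{Dy} and to Adler, Nordenstam and van Moerbeke \cite{ANvM}. Let $k\le n-2$,
write $Y(B):=(\spec B^{(j)})_{j\in I}$, and suppose that $Y_t:=Y(B_t)$ is Markov.
Let $\nu$ be the Gaussian invariant law of $B_t$.

\textbf{(a)} \emph{Reduction to the stationary process.} Fix $t>0$. As
$s\to\infty$, the law of $B_s$ tends to $\nu$ in total variation. So the law of
$(Y_s,Y_{s+t},Y_{s+2t})$ tends in total variation to that of the stationary
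triple. Conditional independence survives such limits (see \cite{La}). Indeed,
$Z_0$ and $Z_2$ are independent given $Z_1$ exactly when, for all measurable $f$
with $|f|\le1$,
\[
\inf_{|g|\le1}\E\bigl(f(Z_2)-g(Z_0,Z_1)\bigr)^2
=\inf_{|h|\le1}\E\bigl(f(Z_2)-h(Z_1)\bigr)^2,
\]
and both sides are continuous in total variation. Hence, for the stationary
process, $Y_0$ and $Y_{2t}$ are independent given $Y_t$.

\textbf{(b)} \emph{The generator preserves functions of $Y$.} This step is the
analogue of a result of Burke and Rosenblatt \cite{BR} on reversible chains. Let
$T_t$ be the self-adjoint semigroup of $B_t$ on $L^2(\nu)$. Let $\Pi$ be the
orthogonal projection on the closed subspace $\mathcal V$ of functions of $Y$.
For $f\in\mathcal V$, step (a) and reversibility give
\[
\|T_tf\|^2=\E_\nu\bigl[f(B_0)f(B_{2t})\bigr]=\|\Pi T_tf\|^2 .
\]
So $T_t\mathcal V\subset\mathcal V$, and the generator maps the polynomials in
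$\mathcal V$ into $\mathcal V$. Apply this to $f=\Tr B^{(k)}$, $g=\Tr B^3$ and
$fg$. It follows that
\[
\tfrac13\,\nabla f\cdot\nabla g=\sum_{i\le k}\sum_{j\le n}|B_{ij}|^2=:H(B)
\]
agrees $\nu$-almost everywhere with a function of $Y$.

\textbf{(c)} \emph{A symmetry of $Y$ that changes $H$.} Suppose that $B^{(n-1)}$
has simple spectrum, and let $e$ be a unit eigenvector for its lowest
eigenvalue. Let $\iota(B)$ be obtained from $B$ by replacing the border $v$ with
$(1-2ee^*)v$. The map $\iota$ preserves $\nu$, since $v$ is an isotropic Gaussian
vector independent of the other entries. It fixes $B^{(n-1)}$, $\rho$ and
$\alpha$, hence also $Y$. By (b), $H\circ\iota=H$ almost everywhere, and by
continuity wherever $B^{(n-1)}$ has simple spectrum.

Now choose $B^{(n-1)}$ so that $e=(e_1-e_{n-1})/\sqrt2$, and take $v=e_1$. The
new border is $e_{n-1}$. Since $1\le k<n-1$, we get $H(\iota(B))=H(B)-1$, a
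contradiction.
\end{proof}

\end{document}
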